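\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spann}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the existence of extremal norms\\ for positive linear inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Mason and Wirth proved that a matrix semigroup which is irreducible with
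  respect to an invariant proper cone has a monotone extremal norm, and an
  absolute one if the cone is simplicial. We give a short direct proof. It
  rests on the observation that the largest invariant subset of a ball must
  touch the boundary of that ball. No spectral theory is used, and discrete
  time, continuous time and systems with jumps are covered by one argument.
  The same observation also shortens the proof that the joint spectral radius
  is locally Lipschitz continuous in this setting.
\end{abstract}

\section{Introduction}

This note concerns semigroups of matrices which preserve a proper cone $K$,
and norms in which such a semigroup grows no faster than its joint spectral
radius $\rho$. Mason and Wirth \cite[Theorem~3.3]{MW} showed that a monotone
norm of this kind exists if the semigroup is irreducible with respect to $K$.
We prove their theorem in full generality, directly from the definitions.

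The idea is as follows. For $\lambda>\rho$, consider the vectors in $K$ all of
whose trajectories are bounded by $\lambda^t$ at time $t$. A longest such
vector has length one, since otherwise it could be stretched. By compactness
there is a unit vector with the same property for $\lambda=\rho$. The vectors
with this property thus generate a nonzero invariant face, which must be $K$.

The proof in \cite{MW} is by contradiction. It uses Vandergraft's criterion
for irreducibility \cite{Van}, a lower bound for the spectral radius of a
cone-preserving map, the invariance of $\rho$ under passage to the convex
hull, and the Berger--Wang formula \cite{BW}. None of these is needed here.

The work closest to ours is that of Guglielmi and Protasov
\cite[Theorem~3]{GP}, who treat finite sets of matrices in discrete time and
obtain even a Barabanov norm. Continuous time is treated in \cite{GLP}. From
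\cite{GP} we take the remark that the vectors of $K$ with bounded normalised
orbits form an invariant face. The difficulty is to show that this face is not
$\{0\}$. The customary argument, see \cite{GP,Jungers}, is indirect. One first
shows $\rho>0$ and rescales to $\rho=1$. If the face were $\{0\}$, a section
of the cone could be covered by finitely many open sets, on each of which some
product doubles the norm. Concatenating these products and estimating their
lengths then gives $\rho>1$. Our contribution is Lemma~\ref{l:unit}, which
replaces all of these steps by the choice of a longest vector. It also gives a
bound that does not depend on the semigroup, and this is what makes the
Lipschitz estimate short.

For the nonnegative orthant there are further approaches. Bui \cite{Bui}
bounds products from a finite set by means of supermultiplicativity and
Fekete's lemma, and Lins and Peperko \cite{LP} construct extremal norms for
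subadditive order-preserving maps. The norms we use are not new: they go back
to Rota and Strang \cite{RS}, see also \cite{Koz90}, and the formula for the
absolute norm is the one in \cite{MW}. The idea of letting $\lambda$ decrease
to $\rho$ appears in Elsner's proof \cite{Els} of the Berger--Wang formula,
where a convergent sequence of rescaled norms is extracted.

Section~\ref{s:prelim} fixes notation and Section~\ref{s:incl} describes the
semigroups. The proof of the main theorem is in Section~\ref{s:norms}, and
Lipschitz continuity is derived in Section~\ref{s:reg}.

\subsection{Preliminaries}
\label{s:prelim}

Let $K\subset\R^n$ be a proper cone, that is, a closed convex cone with
nonempty interior and $K\cap-K=\{0\}$. We write $x\le z$ for $z-x\in K$, and
$\pi(K)$ for the set of matrices $A$ with $AK\subset K$. A \emph{face} of $K$
is a convex cone $F\subset K$ such that $0\le z\le x\in F$ implies $z\in F$.
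It is \emph{nontrivial} if it differs from $\{0\}$ and $K$. A matrix in
$\pi(K)$ is \emph{$K$-irreducible} if it maps no nontrivial face into itself.

A norm $v$ is \emph{monotone} if $0\le z\le x$ implies $v(z)\le v(x)$. We fix
$u\in\intt K$ and use throughout the norm
\[
  \|x\|:=\min\{c\ge0 \mid -cu\le x\le cu\}
\]
and its operator norm. If $-x\le z\le x$, then $\|z\|\le\|x\|$. In particular,
$\|\cdot\|$ is monotone.

The cone is \emph{simplicial} if it is generated by a basis of $\R^n$. Taking
absolute values of the coordinates in this basis defines $|x|$, the least
vector with $\pm x\le|x|$. A norm $v$ is \emph{absolute} if $v(x)=v(|x|)$ for
all $x$.

\section{Linear Inclusions and the Joint Spectral Radius}
\label{s:incl}

Time runs through $\N=\{0,1,\dots\}$ or $\R_+=[0,\infty)$. By a
\emph{semigroup} we mean a union $\cS=\bigcup_t\cS_t$ of nonempty sets of real
$n\times n$ matrices with
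\[
  I\in\cS_0,\qquad \cS_s\cS_t\subset\cS_{s+t}.
\]
Its \emph{joint spectral radius} is
$\rho:=\limsup_{t\to\infty}\,\sup\{\|S\|\mid S\in\cS_t\}^{1/t}$, which does
not depend on the norm. We assume that $\rho<\infty$, as there is nothing to
prove otherwise, and that $\bigcup_{t\le\tau}\cS_t$ is bounded for every
$\tau$. The definition of $\rho$ then gives
\begin{equation}
  \label{e:growth}
  \sup\{\lambda^{-t}\|S\| \mid t\ge0,\ S\in\cS_t\}<\infty
  \qquad\text{for every }\lambda>\rho.
\end{equation}

This setting includes the three classes studied in \cite{MW}. In each of them
$\cM$ is a nonempty compact set, and $R$ is a bound for the norms of the
matrices $A$ that occur.

\medskip\noindent
\textbf{A. Discrete time.} Here $\cS_t$ consists of the products of $t$
matrices $A\in\cM$.

\medskip\noindent
\textbf{B. Continuous time.} Here $\cS_t$ consists of the matrices $\Phi(t)$,
where $\dot\Phi=A(\cdot)\Phi$, $\Phi(0)=I$, and $A(\cdot)$ is measurable with
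values in $\cM$. In both A and B we have $\|S\|\le e^{Rt}$ for $S\in\cS_t$.

\medskip\noindent
\textbf{C. Systems with jumps.} Here $\cM$ consists of pairs $(A,\Pi)$, where
$\Pi$ is a projection commuting with $A$, and $\cS_t$ consists of the products
\[
  e^{A_ks_k}\Pi_k\cdots e^{A_1s_1}\Pi_1,\qquad
  k\ge0,\quad (A_i,\Pi_i)\in\cM,\quad s_i\ge0,\quad \textstyle\sum_i s_i=t.
\]
Admitting $s_i=0$ only adds limit points, so it affects neither $\rho$ nor the
invariance of $K$. Boundedness on finite time intervals follows from
$\rho<\infty$, compare \cite{TW}. Indeed, some $\cS_\tau$ is bounded, and
$e^{A_k\tau}\Pi_k\cdots\Pi_1\in\cS_\tau$, so $\cS_0$ is bounded. In the norm
$\sup_{Q\in\cS_0}\|Qx\|$ each $\Pi$ has norm at most one. Hence each
$S\in\cS_t$ has norm at most $e^{R't}$, where $R'$ bounds the matrices $A$ in
the new norm.

\medskip
In \cite{MW} a semigroup $\cS\subset\pi(K)$ is called \emph{$K$-irreducible}
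if $\conv\cS_t$ contains a $K$-irreducible matrix for some $t>0$. A face that
is invariant under $\cS$ is, by convexity, invariant under each $\conv\cS_t$.
So $K$-irreducibility implies the following condition, which is all we use.
\begin{equation}
  \label{e:F}
  \text{No nontrivial face of $K$ is invariant under all $S\in\cS$.}
  \tag{F}
\end{equation}

\section{Extremal Norms}
\label{s:norms}

\begin{definition}
  A norm $v$ on $\R^n$ is \emph{extremal} for $\cS$ if $v(Sx)\le\rho^t v(x)$
  for all $x\in\R^n$, $t\ge0$ and $S\in\cS_t$. Here and below $0^0=1$.
\end{definition}

For $\lambda\ge0$ put
\[
  U_\lambda:=\{x\in\R^n \mid \|Sx\|\le\lambda^t
  \text{ for all } t\ge0,\ S\in\cS_t\}.
\]
This set is closed, convex and symmetric, and it lies in the unit ball because
$I\in\cS_0$. The inclusion $\cS_s\cS_t\subset\cS_{s+t}$ gives
\begin{equation}
  \label{e:inv}
  SU_\lambda\subset\lambda^tU_\lambda\qquad\text{for } S\in\cS_t.
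\end{equation}

\begin{lemma}
  \label{l:unit}
  If $\cS\subset\pi(K)$, then $K\cap U_\rho$ contains a vector of norm one.
\end{lemma}

\begin{proof}
  Let $\lambda>\rho$ and let $x$ be a vector of largest norm in the compact
  set $K\cap U_\lambda$. By \eqref{e:growth}, $U_\lambda$ is a neighbourhood
  of $0$, so $x\ne0$. For $S\in\cS_t$ the vector $\lambda^{-t}Sx$ lies in
  $K\cap U_\lambda$ by \eqref{e:inv}, and therefore
  $\|Sx\|\le\lambda^t\|x\|$. This says that $x/\|x\|\in U_\lambda$.

  Thus the compact sets $\{y\in K\cap U_\lambda\mid\|y\|=1\}$ are nonempty.
  They decrease as $\lambda\downarrow\rho$, so they have a common point, and
  this point lies in $U_\rho$.
\end{proof}

\begin{theorem}[Mason and Wirth]
  \label{t:main}
  Let $\cS\subset\pi(K)$ be $K$-irreducible, or more generally satisfy
  \eqref{e:F}. Then $U_\rho$ is the unit ball of a monotone extremal norm $v$
  for $\cS$. If $K$ is simplicial, then $x\mapsto v(|x|)$ is an absolute,
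  monotone extremal norm for $\cS$.
\end{theorem}

\begin{proof}
  As $U_\rho$ is convex and symmetric, $E:=\R_+U_\rho$ is a linear subspace.
  It is invariant under $\cS$ by \eqref{e:inv}. If $0\le z\le x$, then
  $\|Sz\|\le\|Sx\|$ for all $S\in\cS$, so
  \begin{equation}
    \label{e:mon}
    0\le z\le x\in U_\rho\quad\Longrightarrow\quad z\in U_\rho.
  \end{equation}
  Hence $K\cap E$ is an invariant face. It is nonzero by Lemma~\ref{l:unit},
  so it equals $K$, and $E=\R^n$. Thus $U_\rho$ is the unit ball of a norm
  $v$, which is extremal by \eqref{e:inv} and monotone by \eqref{e:mon}.

  If $K$ is simplicial, then $|x+z|\le|x|+|z|$ and $|Sx|\le S|x|$ for
  $S\in\cS$. Since $v$ is monotone, the first inequality shows that $v(|x|)$
  is a norm and the second that it is extremal. It is absolute by
  construction, and monotone because it agrees with $v$ on $K$.
\end{proof}

In particular, $\cS$ is bounded if $\rho=1$, which is
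\cite[Theorem~3.2]{MW}. Condition \eqref{e:F} is easy to check from the data
of the system. Parts (i) and (ii) of the next statement contain
\cite[Corollary~3.4]{MW}.

\begin{corollary}
  Let $\cS\subset\pi(K)$ be generated by $\cM$. The conclusions of
  Theorem~\ref{t:main} hold if for each nontrivial face $F$ there is
  \begin{enumerate}
  \item[(i)] in case A, a matrix $A\in\cM$ with $AF\not\subset F$;
  \item[(ii)] in case B, a matrix $A\in\cM$ with
    $A\spann F\not\subset\spann F$;
  \item[(iii)] in case C, a pair $(A,\Pi)\in\cM$ with $\Pi F\not\subset F$ or
    $A\Pi\spann F\not\subset\spann F$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  We verify \eqref{e:F}. Case A is clear. In case C an invariant face $F$
  satisfies $e^{At}\Pi F\subset F$ for all $t\ge0$ and $(A,\Pi)\in\cM$.
  Evaluating and differentiating at $t=0$ gives $\Pi F\subset F$ and
  $A\Pi\spann F\subset\spann F$. For case B put $\Pi=I$.
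\end{proof}

\begin{remark}
  The proof of Lemma~\ref{l:unit} works for every norm, and with $\R^n$ in
  place of $K$. So the invariant subspace $\R_+U_\rho$ is never $\{0\}$. This
  also proves the classical result \cite{Bar} that a semigroup without
  nontrivial invariant subspaces has an extremal norm.
\end{remark}

\section{Regularity of the Joint Spectral Radius}
\label{s:reg}

We now fix one of the cases A and B, and write $\cS(\cM)$ and $\rho(\cM)$ for
the semigroup generated by $\cM$ and its joint spectral radius. Let $\cP$ be
the collection of nonempty compact sets $\cM$ for which $\cS(\cM)$ lies in
$\pi(K)$ and satisfies \eqref{e:F}. We equip $\cP$ with the Hausdorff metric
$H$. The following statement contains both parts of \cite[Theorem~4.1]{MW}.

\begin{theorem}
  \label{t:lip}
  The map $\cM\mapsto\rho(\cM)$ is locally Lipschitz continuous on $\cP$.
\end{theorem}

As in \cite{Wirth,MW}, the point is to compare the extremal norms of nearby
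sets with one fixed norm. We do so using finitely many elements of the
semigroup, in the spirit of Kozyakin's measure of irreducibility \cite{Koz10}.

We need a routine perturbation estimate. Let $\cN,\cN'$ be nonempty compact
sets of matrices of norm at most $R$, and let $h=H(\cN,\cN')$. Then
\begin{equation}
  \label{e:pert}
  \text{every } S\in\cS_t(\cN) \text{ is within distance } L_th
  \text{ of some } S'\in\cS_t(\cN'),
\end{equation}
where $L_t$ depends only on $t$ and $R$. In case A, replace each factor by a
nearest element of $\cN'$. This gives $L_t=tR^{t-1}$. In case B we may assume
$h>0$. Choose a finite list in $\cN'$ that comes within $2h$ of every element
of $\cN$, and replace $A(s)$ by the first entry of the list within $2h$ of it.
The new signal is measurable, and variation of constants gives
$L_t=2te^{Rt}$.

\begin{proposition}
  \label{p:ecc}
  Each $\cM\in\cP$ has a neighbourhood in $\cP$ and a constant $C$ such that,
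  for every $\cN$ in this neighbourhood, the norm $v$ given by
  Theorem~\ref{t:main} for $\cS(\cN)$ satisfies $\|x\|\le v(x)\le C\|x\|$ for
  all $x\in\R^n$.
\end{proposition}

\begin{proof}
  Let $B=\{x\in K\mid\|x\|=1\}$ and $x\in B$. Consider the vectors $z\in K$
  such that $z\le Px$ for some finite sum $P$ of elements of $\cS(\cM)$,
  repetitions being allowed. They form an invariant face containing $x$, and
  this face is $K$ by \eqref{e:F}. Taking $z=2u$, we find such a sum $P_x$
  with $P_xx-u\in\intt K$. The same sum works for all points of $B$ near $x$.
  As $B$ is compact, adding finitely many of the $P_x$ gives
  \[
    P=T_1+\dots+T_m,\quad T_i\in\cS_{t_i}(\cM),\qquad
    \text{with } Px-u\in\intt K\text{ for all }x\in B.
  \]
  The last property persists under small perturbations of $P$. Let $R$ bound
  the norms of all matrices within distance one of $\cM$. By \eqref{e:pert},
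  for each $\cN$ close enough to $\cM$ there is a sum $P'=T_1'+\dots+T_m'$
  with $T_i'\in\cS_{t_i}(\cN)$ and $P'x\ge u$ for all $x\in B$.

  Lemma~\ref{l:unit}, applied to $\cS(\cN)$, provides $y\in B$ with
  $v(y)\le1$. Hence
  \[
    v(u)\le v(P'y)\le\sum_{i=1}^m\rho(\cN)^{t_i}\le\sum_{i=1}^m e^{Rt_i}=:C.
  \]
  For $x\in\R^n$ and $S\in\cS(\cN)$ we have $\pm Sx\le\|x\|Su$, and so
  $\|Sx\|\le\|x\|\,\|Su\|$. By the definition of $U_\rho$ this gives
  $v(x)\le\|x\|\,v(u)\le C\|x\|$. The lower bound holds because $U_\rho$ lies
  in the unit ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lip}]
  Let $\cN,\cN'$ lie in the neighbourhood just constructed, and let $v$ be the
  norm belonging to $\cN$. Its operator norm satisfies $v(D)\le C\|D\|$ for
  every matrix $D$. Given $S'\in\cS_1(\cN')$, use \eqref{e:pert} to choose
  $S\in\cS_1(\cN)$ with $\|S'-S\|\le L_1H(\cN,\cN')$. Then
  \[
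    v(S')\le v(S)+v(S'-S)\le\rho(\cN)+CL_1H(\cN,\cN').
  \]
  Every element of $\cS_t(\cN')$ is a product of $\lfloor t\rfloor$ elements
  of $\cS_1(\cN')$ and one factor from a fixed bounded set. Therefore
  $\rho(\cN')\le\rho(\cN)+CL_1H(\cN,\cN')$. Exchanging $\cN$ and $\cN'$
  completes the proof.
\end{proof}

\section{Conclusions}

The existence of monotone and absolute extremal norms follows from one fact,
which holds without any irreducibility assumption: some unit vector of the
cone has all its trajectories bounded by $\rho^t$. Irreducibility serves only
to pass from this vector to the whole cone. Since the bound is the same for
all semigroups, it also controls the extremal norms under perturbation, and
local Lipschitz continuity follows without first proving that the joint
spectral radius is continuous.

\end{document}
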